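\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\sloppy

\title{Parallel Trends and Learning over Many Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marx, Tamer and Tang showed that, with two periods and binary outcomes, parallel
trends essentially rules out valuable learning about the untreated option. We
extend their characterization to every finite horizon, real-valued outcomes,
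reversible treatment and arbitrary history-dependent costs. Under multi-period
versions of their conditions on information, parallel trends holds if and only
if untreated outcomes never change an agent's treatment path, except for agents
whose untreated outcomes are constant net of time effects. We also determine
exactly which discount factors support this equivalence. With periods
$0,\dots,T$, they must either be common to all agents or all satisfy
$\beta+\dots+\beta^{T-1}\le1$. Finally, under conjugate priors, we give a sharp
lower bound on the violation of parallel trends in terms of the value of learning.
\end{abstract}

\section{Introduction}

Difference-in-differences (DiD) compares outcome trends across groups with
different treatment histories. The comparison is causal under parallel trends,
that is, when these groups would have had the same mean trend without treatment.
In many applications the groups are formed by the agents themselves. A worker
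enters training, or a firm leaves a market, after seeing how the status quo has
performed. It is then natural to ask what parallel trends implies about the way
agents use that experience.

\citet{mtt}, henceforth MTT, give an exact answer in their Example 4. They take
two periods, binary outcomes and no treatment in the first period. Parallel
trends then holds if and only if the first untreated outcome never changes the
treatment decision, except where untreated outcomes are constant over time. Each
agent in this example makes a single choice, and good news about the control arm
can only push that choice toward no treatment. The biases contributed by
different agents therefore have the same sign and cannot cancel.

With more periods this reasoning breaks down. Agents experiment, keep options
open and pay costs that depend on their history. Good news about the control arm
can make an optimizing agent \emph{more} likely to take treatment at once. Agents
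may thus respond to the same news in opposite ways, and parallel trends could
conceivably hold by cancellation.

In this paper we determine when optimization rules out such cancellation. Our
main result, Theorem \ref{thm:main}, extends the characterization of MTT to any
finite horizon. Outcomes may be real-valued, and treatment may start in the first
period and may be reversed. Costs may depend on the treatment history in any way,
and agents may also learn about the treated arm. The assumptions on untreated
outcomes cover Bernoulli bandits and monotone likelihood ratio families with
arbitrary priors, as well as Gaussian permanent--transitory processes. Example 4
of MTT is a special case.

One would like the characterization to hold with no restriction on preferences.
This is false, and Theorem \ref{thm:discount} gives the exact boundary. With
periods $0,\dots,T$, the characterization holds for all populations with discount
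factors in a given set if and only if that set is a single point or all its
elements satisfy $\beta+\dots+\beta^{T-1}\le1$. Heterogeneous patience is thus
harmless with two or three periods, but not with four. It is harmless at every
horizon when treatment is irreversible. We show by example that none of our other
assumptions can simply be dropped, and we relax several of them for staggered
designs. We also sign the bias of DiD in the last period and, under conjugate
priors, bound the violation of parallel trends below by the value of learning.

Apart from MTT, the closest work is \citet{gsw}. They show, with general outcomes
and also with many periods, that parallel trends holds for \emph{every} selection
rule based on a given information set if and only if untreated trends are mean
independent of that information. When their condition fails, some rule violates
parallel trends, but the rule that agents actually use may not. Our
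characterization concerns the rule actually used, in one fixed population with
fixed costs. \citet{mtt2} give conditions for parallel trends in a parametric
Gaussian learning model. The bias caused by selection on transitory earnings goes
back to \citet{ac} and is studied further by \citet{cf}. \citet{zhang} develops
an alternative to DiD for such selection in long panels.

Our results also relate to work on adaptively collected data. \citet{nie} and
\citet{srr} sign the bias of sample means in bandits when the sampling rule is
monotone in past rewards. Optimal rules in our model need not have that property.
We use instead the exchange of plans between two types, which is familiar from
the theory of incentives \citep[e.g.,][]{rochet}. The exchange becomes
informative when it is applied to the \emph{last} untreated outcome that affects
anyone's choices, and this sets up a backward induction.

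Section \ref{sec:model} states the model, and Section \ref{sec:simple} gives an
example of non-monotone behavior. Section \ref{sec:main} contains the
characterization and its limits. Section \ref{sec:size} studies the direction and
size of the violation, and Section \ref{sec:conclusion} concludes. Proofs are in
Appendix \ref{apx:proofs}.

\section{Model}
\label{sec:model}

There are periods $t=0,\dots,T$, with $T\ge1$. An agent drawn from the population
has potential outcomes $Y_t(0),Y_t(1)$ and a treatment path
$D=(D_0,\dots,D_T)\in\{0,1\}^{T+1}$. The researcher sees $D$ and $Y_t=Y_t(D_t)$.
Let $D^t=(D_0,\dots,D_t)$. We write
\[
Y_t(0)=\delta_t+X_t,
\]
where the time effects $\delta_t$ are constants such that $E[X_t]$ does not
depend on $t$. Let $X=(X_0,\dots,X_T)$ and $X_S=(X_j)_{j\in S}$. Outcomes and
costs are integrable, and all random elements take values in Polish spaces.

\bigskip\noindent
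\textbf{Parallel Trends (PT).} \textit{For each $t=1,\dots,T$, the mean
$E[Y_t(0)-Y_{t-1}(0)\mid D=d]$ is the same for all paths $d$ that have positive
probability.}
\bigskip

The agent starts with information $U$, which the researcher does not see. We
refer to a value of $U$ as a \emph{type}. A random element $\xi$ collects treated
outcomes, cost shocks and any other signals. A \emph{history} of length $t$ is a
vector $h=(d_0,\dots,d_{t-1})$, and $S(h)=\{j<t:d_j=0\}$ is its set of untreated
periods. After history $h$, the agent's information is
\[
\I(h)=\sigma\big(R(h),X_{S(h)}\big).
\]
Here $R(h)$ is a function of $(U,\xi)$. It includes $U$, the treated outcomes
experienced along $h$, and $R(h')$ for each initial segment $h'$ of $h$.

The payoff in period $t$ is $V_t(d^t)=Y_t(d_t)-K_t(d^t)$, where $Y_t(1)$ and the
cost $K_t(d^t)$ are functions of $(U,\xi)$. The type determines a discount factor
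$\beta\in(0,1)$ and nonempty sets $\mathcal A(h)\subseteq\{0,1\}$ of feasible
actions, which play the role of infinite costs. Treatment is \emph{irreversible}
for a type if $\mathcal A(h)=\{1\}$ whenever $h$ contains a one.

\bigskip\noindent
\textbf{Dynamic Utility Maximization (DUM).} \textit{Set $W=0$ on histories of
length $T+1$. For $h$ of length $t\le T$, let}
\[
Q(h,d)=E\big[\beta^tV_t(h,d)+W(h,d)\mid\I(h)\big],\qquad
W(h)=\max_{d\in\mathcal A(h)}Q(h,d).
\]
\textit{After history $h$ the agent takes a feasible action that attains the
maximum, and breaks ties in favor of treatment.}
\bigskip

We maintain (DUM) throughout. With $T=1$ and costs known at the outset, it is the
choice model of MTT. Fixing versions of the conditional expectations, we write
the chosen path as $D=\Phi(U,\xi,X)$.

\section{Valuable Learning and a Simple Example}
\label{sec:simple}

Let $X^\circ$ be drawn from the law of $X$ given $U$, conditionally independently
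of $(\xi,X)$. Define
\[
\Omega_{vl}=\big\{P(\Phi(U,\xi,X^\circ)\ne D\mid U)>0\big\},\qquad
\Omega_c=\big\{P(X_0=\dots=X_T\mid U)=1\big\}.
\]
Following MTT, we call agents in $\Omega_{vl}$ \emph{valuable learners}: other
untreated outcomes could have led them to another path. Outside $\Omega_{vl}$,
the path is almost surely a function of $(U,\xi)$. Agents in $\Omega_c$ have
untreated outcomes that are constant net of time effects, so one observation
tells them everything about the control arm.

For $\gamma\in(0,1)$, let
\[
N_\gamma(d)=\sum_{t=0}^T\gamma^t(1-d_t)
\]
be the discounted time that path $d$ spends untreated. Iterated expectations give
the following necessary condition.

\begin{observation}\label{obs:cov}
(PT) implies $\Cov\big(Y_t(0)-Y_{t-1}(0),N_\gamma(D)\big)=0$ for all $t\ge1$ and
all $\gamma$.
\end{observation}

The next example shows why the two-period argument does not extend directly. Put
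\[
\sigma_T(\beta)=\beta+\beta^2+\dots+\beta^{T-1},\qquad \sigma_1(\beta)=0.
\]

\begin{example}[Good News Can Lead to Treatment]\label{ex:simple}
Let $T\ge3$. Untreated outcomes are i.i.d.\ Bernoulli$(\theta)$ given $\theta$,
which is uniform on $[0,1]$. The treated outcome in every period equals an
independent binary variable $\xi$ with $P(\xi=0)=q\in(0,1)$. No one is treated in
period 0. An agent who stays untreated in period 1 pays a cost $k$ and must be
treated from period 2 on. An agent who is treated in period 1 sees $\xi$, and in
period 2 picks one arm for all remaining periods. There are no other costs. If
$k=(1-q\sigma_T(\beta))/2-(1-q)$, then
\[
D_1=\begin{cases}
1-Y_0(0)&\text{if }q\sigma_T(\beta)<1,\\
Y_0(0)&\text{if }q\sigma_T(\beta)>1.
\end{cases}
\]
\end{example}

Both kinds of agent respond to good news by seeking more discounted time on the
control arm. The impatient one does so by staying untreated now. The patient one
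takes treatment now, because this keeps the control arm available later. So a
single choice need not be monotone in the news, and we will work with
$N_\gamma(D)$ instead.

\section{Parallel Trends under Learning}
\label{sec:main}

\subsection{Information and Outcomes}

Our first two assumptions are multi-period versions of conditions in MTT.

\begin{assumption}[No Learning across Arms]\label{as:ind}
$\xi$ and $X$ are independent given $U$.
\end{assumption}

\begin{assumption}[Unpredictable Trends]\label{as:trend}
$E[X_{s+1}-X_s\mid U,X_0,\dots,X_{s-1}]=0$ for $s=0,\dots,T-1$.
\end{assumption}

Assumption \ref{as:ind} allows any dependence between the arms that runs through
$U$. Assumption \ref{as:trend} says that, before period $s$, agents expect the
common trend between $s$ and $s+1$. For $T=1$ it is condition (11) of MTT. It is
a mean version of the conditionally identically distributed sequences of
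\citet{bpr}.

For $s<T$ and $S\subseteq\{0,\dots,s-1\}$, define the forecast
\[
M_{S,s}=E[X_{s+1}\mid U,X_S,X_s].
\]
An \emph{upper half-line} is a set of the form $(c,\infty)$ or $[c,\infty)$.

\begin{assumption}[Reversion after Good News]\label{as:rev}
For all such $s$ and $S$, and almost every value of $(U,X_S)$ outside $\Omega_c$,
\[
E\big[(X_s-X_{s+1})\one\{M_{S,s}\in J\}\mid U,X_S\big]>0
\]
for every upper half-line $J$ with $0<P(M_{S,s}\in J\mid U,X_S)<1$.
\end{assumption}

In words, agents whose latest outcome was good news expect part of it to be
transitory. The assumption concerns only the outcome process and does not involve
choices. It holds in standard learning models.

\begin{proposition}\label{prop:prim}
Assumptions \ref{as:trend} and \ref{as:rev} hold if the law of $X$ given $U$ has,
for almost every type, one of the following forms.
\begin{enumerate}
\item[(a)] $T=1$, untreated outcomes are binary, $E[X_1-X_0\mid U]=0$, and
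$E[Y_1(0)\mid U,Y_0(0)]$ is nondecreasing in $Y_0(0)$.
\item[(b)] The $X_t$ are i.i.d.\ Bernoulli$(\theta)$ given $\theta$, with any
prior on $[0,1]$.
\item[(c)] The $X_t$ are i.i.d.\ given a real parameter $\theta$, with any prior.
Their densities are positive on a common support and have monotone likelihood
ratios.
\item[(d)] $X_t=P_t+e_t$, where $P_t$ is a driftless Gaussian random walk with a
Gaussian starting point, and the $e_t$ are centered Gaussian variables with
positive variances, independent of each other and of the walk. Variances may
change over time, and increments of the walk may be zero.
\end{enumerate}
\end{proposition}

Case (c) includes normal, Poisson and other one-parameter natural exponential
families. The case, the family and the prior may all vary with the type.

\subsection{A Characterization for Every Horizon}

\begin{assumption}[Discounting]\label{as:disc}
Among types for whom treatment is not irreversible, either (i) $\beta$ takes a
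single value, or (ii) $\sigma_T(\beta)\le1$.
\end{assumption}

In case (i), let $\gamma$ be the common value. In case (ii), let $\gamma=1/2$.
Case (ii) holds automatically if $T\le2$ or if treatment is irreversible for
everyone.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:ind}--\ref{as:disc}, the following are equivalent.
\begin{enumerate}
\item[(a)] (PT) holds.
\item[(b)] $\Cov\big(Y_t(0)-Y_{t-1}(0),N_\gamma(D)\big)=0$ for $t=1,\dots,T$.
\item[(c)] $P(\Omega_{vl}\setminus\Omega_c)=0$.
\end{enumerate}
If they fail, the last nonzero covariance in (b) is negative.
\end{theorem}

Parallel trends restricts only means, and these means pool agents with different
priors, costs and opportunities. Under optimization, $T$ of these restrictions
already imply a statement about almost every type. Outside $\Omega_c$, treatment
may respond to initial information, cost shocks and treated outcomes, but it is
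independent of all untreated outcomes given $U$.

The idea of the proof is as follows. Let $X_s$ be the last untreated outcome that
affects the choices of a positive mass of agents outside $\Omega_c$. The plans
these agents follow after period $s$ do not respond to later untreated outcomes.
The value of each such plan is therefore linear in the forecast $M_{S,s}$, with a
slope equal to its expected discounted time untreated. By revealed preference,
agents with higher forecasts choose plans with higher slopes. Assumption
\ref{as:disc} lets us measure these slopes on one scale for all agents.
Assumption \ref{as:rev} then gives every type a covariance of the same sign, so
nothing can cancel.

\begin{corollary}\label{cor:nest}
The equivalence of (a) and (c) holds in each of the following settings.
\begin{enumerate}
\item The setting of Example 4 of MTT, where it is their characterization.
\item A Bernoulli control arm with arbitrary type-specific priors, any horizon
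and any costs, under Assumption \ref{as:ind} and a common discount factor.
\item Optimal stopping under Assumptions \ref{as:ind}--\ref{as:rev}, with
arbitrary discount factors.
\end{enumerate}
\end{corollary}

For two-period optimal stopping, MTT (Section 4.4.2) reduce parallel trends to an
integral equation and argue that it fails generically. Part 3 says exactly when
it holds, given reversion after good news.

\subsection{Heterogeneous Discounting}

MTT allow the discount factor to vary freely across agents. The next result says
exactly how far this can be retained.

\begin{theorem}\label{thm:discount}
Fix $T\ge1$ and a nonempty set $B\subseteq(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(a)] In every population that satisfies Assumptions
\ref{as:ind}--\ref{as:rev} and has discount factors in $B$, (PT) holds if and
only if $P(\Omega_{vl}\setminus\Omega_c)=0$.
\item[(b)] $B$ is a single point, or $\sigma_T(\beta)\le1$ for all $\beta\in B$.
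\end{enumerate}
If (b) fails, there is such a population with binary outcomes, known costs and
$D_0=0$ in which $P(\Omega_{vl}\setminus\Omega_c)=1$, yet $D$ is independent of
$X$.
\end{theorem}

With four periods ($T=3$), the bound is $\beta\le(\sqrt5-1)/2$. It decreases to
$1/2$ as $T$ grows. The counterexample mixes the two kinds of agent in Example
\ref{ex:simple}.

\subsection{Discussion: The Remaining Assumptions}
\label{sec:limits}

In each example below, parallel trends holds although every agent is in
$\Omega_{vl}\setminus\Omega_c$, and only the named hypothesis fails. Time effects
and costs are zero, and $\beta$ is common. An \emph{ordinary learner} has the
untreated outcomes of Example \ref{ex:simple} and a known treated outcome of
$1/2$. She is untreated in period 0, chooses freely in period 1, and is treated
in any later period. She therefore sets $D_1=1-Y_0(0)$.

\begin{example}[Learning across Arms]\label{ex:cross}
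Let $T=1$. Half of the agents are ordinary learners. The others differ only in
that $Y_1(1)=Y_0(0)$. Assumption \ref{as:ind} fails.
\end{example}

\begin{example}[Predictable Trends]\label{ex:trend}
Let $T=2$, with treatment available only in period 2 and $Y_2(1)=1/2$. The type
$j\in\{0,1\}$ and the outcomes $X_0,X_1$ are independent fair coins. The outcome
$X_2$ is $X_j$, flipped independently with probability $1/4$. Assumption
\ref{as:trend} fails, although $E[X_t\mid U]=1/2$ for all $t$.
\end{example}

\begin{example}[No Reversion]\label{ex:rev}
Let $T=1$, $D_0=0$ and $Y_1(1)=15/16$. Given an unknown state, $X_0$ and $X_1$ are
i.i.d.\ on $\{0,1,2\}$. Their probabilities are $(0,\frac34,\frac14)$ in a state
with prior probability $\frac14$, and $(\frac12,\frac14,\frac14)$ in the other
state. Assumption \ref{as:rev} fails.
\end{example}

So the second part of Corollary \ref{cor:nest} does not extend from two outcome
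values to three without some condition on the likelihood. In fact, for $T=1$,
Assumption \ref{as:rev} is necessary up to the treatment of ties. If a type
violates it at some $J=(c,\infty)$, we can give that type the treated outcome $c$
and mix it with ordinary learners so that (PT) holds. The boundary case includes
the pure random walk, which satisfies the martingale condition of \citet{gsw}.

\begin{example}[A Panel Shorter than the Horizon]\label{ex:short}
Half of the agents are ordinary learners. The others are as in Example
\ref{ex:simple}, with $q\sigma_T(\beta)>1$. Assumptions
\ref{as:ind}--\ref{as:disc} hold, but the researcher sees only periods 0 and 1,
and parallel trends holds in this shorter panel.
\end{example}

\subsection{Staggered Designs}

When treatment is irreversible and outcomes are stochastically monotone, the
usual monotonicity of optimal stopping rules is available. We can then allow a
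short panel, serially correlated transitory shocks and some learning across arms,
all at once.

\begin{proposition}\label{prop:stag}
Let treatment be irreversible, and let agents with arbitrary discount factors
solve (DUM) up to a finite horizon $\bar T\ge T$. For a constant $\rho\in[0,1)$,
suppose
\[
X_0=\tilde X_0,\qquad X_t=\rho X_{t-1}+(1-\rho)\tilde X_t\quad(1\le t\le\bar T),
\]
where $\tilde X$ has form (c) or (d) of Proposition \ref{prop:prim} and is
independent of $\xi$ given $U$. Allow $Y_t(1)$ to be $\lambda(U)X_t$ plus a
function of $(U,\xi)$, with $\lambda(U)\le1$. Then (PT) holds in the panel of
periods $0,\dots,T$ if and only if $D^T$ is almost surely a function of
$(U,\xi)$.
\end{proposition}

This covers a Gaussian version of the earnings process in \citet{ac}, namely
$X_t=\alpha+\varepsilon_t$ with $\varepsilon_t=\rho\varepsilon_{t-1}+\eta_t$, when
workers learn about their own $\alpha$. There $\tilde X_0=\alpha+\varepsilon_0$
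and $\tilde X_t=\alpha+\eta_t/(1-\rho)$, which is form (d).

\section{Direction and Size of the Violation}
\label{sec:size}

\subsection{The Sign of the Bias}

\begin{corollary}\label{cor:sign}
Let Assumptions \ref{as:ind}--\ref{as:disc} hold. If the conditioning events have
positive probability, then
\begin{align*}
&E[Y_T(1)-Y_T(0)\mid D_{T-1}<D_T]\\
&\quad\le E[Y_T-Y_{T-1}\mid D_{T-1}<D_T]-E[Y_T-Y_{T-1}\mid D_{T-1}=D_T=0].
\end{align*}
\end{corollary}

For $T=1$, MTT obtain this upper bound from a monotone selection condition (their
Assumption 5b), which they motivate with binary outcomes. Here it follows from
the choice model, with real-valued outcomes and with or without a pre-treatment
period.

\subsection{The Value of Learning}

Theorem \ref{thm:main} leaves open whether the violation can be small when
learning matters a great deal. We can answer this when forecasts are linear.
Suppose that, for some $\kappa=\kappa(U)>0$ and $m=E[X_0\mid U]$,
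\begin{equation}\label{eq:conj}
E[X_r\mid U,X_S]=\frac{\kappa m+\sum_{j\in S}X_j}{\kappa+|S|}
\qquad\text{for all $S$ and all }r\notin S.
\end{equation}
This holds in the beta--Bernoulli, normal--normal and gamma--Poisson models,
where $\kappa$ is the prior sample size \citep{dy}.

Let $v(U)$ be the \emph{value of learning about the control arm}. It is the
optimal expected discounted payoff given $U$, minus the supremum of that payoff
over feasible, possibly randomized, plans that ignore untreated outcomes. Such
plans may still use all other information.

\begin{proposition}\label{prop:value}
Let Assumption \ref{as:ind} and \eqref{eq:conj} hold, and let $\beta$ be common.
Then
\[
-\sum_{t=1}^Tt\,\Cov\big(Y_t(0)-Y_{t-1}(0),N_\beta(D)\big)\ \ge\ E[\kappa(U)\,v(U)].
\]
For every $T$ and every process satisfying \eqref{eq:conj}, some choice problem
attains equality.
\end{proposition}

So approximate parallel trends requires that learning be nearly worthless, except
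among agents with small $\kappa$. For those agents, a single observation almost
determines the forecast. This is the quantitative counterpart of the exception
$\Omega_c$.

\section{Conclusion}
\label{sec:conclusion}

The conflict that MTT found between parallel trends and learning about the
control arm persists at every finite horizon and under arbitrary costs. It rests
on the fact that optimizing agents seek more discounted exposure to an arm they
believe to be better. Among agents who can reverse treatment, the argument works
exactly when they share a discount factor or are all sufficiently impatient. Our
condition on the outcome process is essentially necessary with two periods. For
longer horizons we have shown that it is sufficient, and we do not claim that it
is the weakest such condition.

\appendix
\section{Proofs}
\label{apx:proofs}

Write the discounted payoff from a path $d$ as
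\[
\Pi(d)=\sum_{r=0}^T\beta^rV_r(d^r)=\sum_{r=0}^T\beta^r(1-d_r)X_r+Z(d),
\]
where $Z(d)$ is a function of $(U,\xi)$. We use the usual verification inequality
of dynamic programming. Let $\tilde D$ be a feasible path with
$\{\tilde D^t=(g,d)\}\in\I(g)$ for all $t$, all histories $g$ of length $t$, and
$d\in\{0,1\}$. Backward induction on $t$ gives
\begin{equation}\label{eq:dp}
E\Big[\sum_{r\ge t}\beta^rV_r(\tilde D^r)\,\Big|\,\I(g)\Big]\le Q(g,d)
\quad\text{on }\{\tilde D^t=(g,d)\},
\end{equation}
with equality for $\tilde D=D$.

For $s\in\{0,\dots,T\}$, consider the following statement.
\begin{quote}
$(C_s)$: For every history $h$ of length $s$, the path $D$ agrees almost surely on
$\{D^{s-1}=h\}\setminus\Omega_c$ with a function of $(U,\xi,X_{S(h)})$.
\end{quote}
Statement $(C_T)$ always holds. Statement $(C_0)$ says that $D$ is a function of
$(U,\xi)$ outside $\Omega_c$, that is, $P(\Omega_{vl}\setminus\Omega_c)=0$.

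\begin{lemma}\label{lem:step}
Let Assumptions \ref{as:ind}--\ref{as:disc} hold, let $s<T$, and suppose
$(C_{s+1})$. Then
\[
E\big[(X_s-X_{s+1})N_\gamma(D)\one\{D^s=k\}\big]\ge0
\]
for every history $k$ of length $s+1$. If all these expectations are zero, then
$(C_s)$ holds.
\end{lemma}

\begin{proof}
Fix $h$ of length $s$, and let $S=S(h)$ and $M=M_{S,s}$. The event $\Omega_c$
contributes nothing, since $X_s=X_{s+1}$ there. The event
$\{D^s=(h,1)\}\setminus\Omega_c$ is determined by $(U,\xi,X_S)$, and by
$(C_{s+1})$ so is $D$ on this event. Its contribution is zero by Assumptions
\ref{as:ind} and \ref{as:trend}. It remains to consider
\[
A=\{D^s=(h,0)\}\setminus\Omega_c\in\I(h).
\]
By $(C_{s+1})$, we have $D=f(U,\xi,X_S,X_s)$ on $A$ for some function $f$. We show
that the contribution of $A$ is nonnegative, and that it is zero only if $D$ is a
function of $(U,\xi,X_S)$ on $A$.

\medskip\noindent\emph{Step 1: A twin.}
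Draw $X'$ from the law of $X$ given $(U,X_S)$, conditionally independently of
$(\xi,X)$. Then $X'_S=X_S$, the pair $(X,X')$ is independent of $\xi$ given $U$,
and the joint law of $(U,\xi,X,X')$ is symmetric in $X$ and $X'$. Let
$D'=\Phi(U,\xi,X')$, and let $M'$ be the forecast computed from $(U,X_S,X'_s)$. On
$A$, the paths $D$ and $D'$ agree through period $s$, and
$D'=f(U,\xi,X_S,X_s')$. So both paths are measurable on $A$ with respect to
\[
\mathcal L=\sigma(U,\xi,X_S,X_s,X'_s).
\]
Assumptions \ref{as:ind} and \ref{as:trend} give
\begin{equation}\label{eq:flat}
E[X_r\mid\mathcal L]=M,\qquad E[X'_r\mid\mathcal L]=M'\qquad\text{for all }r>s.
\end{equation}

\medskip\noindent\emph{Step 2: Revealed preference where the paths first differ.}
Let $g$ be a history of length $t$, with $s<t\le T$, that begins with $(h,0)$. Put
\[
F=A\cap\{D^t=(g,0),\ (D')^t=(g,1)\},\qquad
\mathcal J=\sigma(R(g),X_S,X_s,X'_s)\subseteq\mathcal L.
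\]
The indicator of $F$ is a function of $(R(g),X,X')$. Since $(X,X')$ is independent
of $\xi$ given $U$, the probability $P(F\mid\mathcal L)$ is
$\mathcal J$-measurable. By Step 1, this probability equals $\one_F$. Hence
$F\in\mathcal J$ up to a null set.

For each history $g'$ that begins with $(h,0)$, enlarge $\I(g')$ to
$\I^+(g')=\I(g')\vee\sigma(X')$. This changes no conditional expectation of a
function of $(U,\xi,X)$, because $\I(g')$ contains $(U,X_S)$. So \eqref{eq:dp}
remains valid with $\I^+$ in place of $\I$. The path $D'$ is feasible and adapted
to $\I^+$: the agent could simulate her twin and copy its choices.

On $F$ the agent chose action 0 although action 1 was feasible. By the
tie-breaking rule, $Q(g,0)>Q(g,1)$. The two paths agree before period $t$, so
\eqref{eq:dp} gives $E[\Pi(D)-\Pi(D')\mid\I^+(g)]>0$ on $F$. Since
$F\in\mathcal J\subseteq\I^+(g)$, the same inequality holds given $\mathcal J$.
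Define
\[
a=E[N_\beta(D)-N_\beta(D')\mid\mathcal J],\qquad b=E[Z(D)-Z(D')\mid\mathcal J].
\]
Conditioning first on $\mathcal L$ and using \eqref{eq:flat}, we obtain $Ma+b>0$
on $F$. The twin weakly prefers her own action, so the same argument with the
roles exchanged gives $M'a+b\le0$. Therefore
\begin{equation}\label{eq:rp}
(M-M')\,a>0\quad\text{on }F.
\end{equation}

\medskip\noindent\emph{Step 3: A common scale.}
Let $\Delta=(M-M')(N_\gamma(D)-N_\gamma(D'))$. We claim that
$E[\Delta\mid\mathcal J]>0$ on $F$. The type is $\mathcal J$-measurable, and by
Assumption \ref{as:disc} it falls in one of three cases.
\begin{itemize}
\item If $\beta=\gamma$, the claim is \eqref{eq:rp}.
\item If treatment is irreversible, then $D'_r=1$ on $F$ for all $r\ge t$. Both
$N_\beta(D)-N_\beta(D')$ and $N_\gamma(D)-N_\gamma(D')$ are then positive. So
$M>M'$ by \eqref{eq:rp}, and $\Delta>0$.
\item If $\sigma_T(\beta)\le1$ and $\gamma=1/2$, then, as $t\ge1$, on $F$ we have
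\[
N_\beta(D)-N_\beta(D')\ge\beta^t(1-\sigma_T(\beta))\ge0,\qquad
N_\gamma(D)-N_\gamma(D')\ge\gamma^t(1-\sigma_T(\gamma))>0.
\]
Again $M>M'$ by \eqref{eq:rp}, and $\Delta>0$.
\end{itemize}
By symmetry, the claim also holds on the mirror event in which $D$ and $D'$ are
exchanged. As $t$ and $g$ vary, the events $F$ and their mirror events partition
$A\cap\{D\ne D'\}$. Let
\[
\mathcal K=\sigma(R(h),X_S,X_s,X_s'),\qquad
L=E[N_\gamma(D)\mid\mathcal K],\qquad L'=E[N_\gamma(D')\mid\mathcal K].
\]
Each $\mathcal J$ contains $\mathcal K$. Summing over the partition, we get
\begin{equation}\label{eq:mono}
(M-M')(L-L')>0\quad\text{on }A\cap\{P(D\ne D'\mid\mathcal K)>0\}.
\end{equation}
On the rest of $A$ we have $L=L'$. In particular, almost surely on $A$,
\begin{equation}\label{eq:order}
M\le M'\ \text{ implies }\ L\le L'.
\end{equation}

\medskip\noindent\emph{Step 4: Exposure is a monotone function of the forecast.}
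Condition on a value of $(R(h),X_S)$ in $A$. Then $L=\ell(X_s)$ and
$L'=\ell(X'_s)$, where $\ell(x)$ is the integral of $N_\gamma(f(U,\xi,X_S,x))$
over the law of $\xi$ given $R(h)$. So $(M,L)$ and $(M',L')$ are i.i.d.\ under the
conditional law. Let $\varphi(c)$ be the essential supremum of $L$ on
$\{M\le c\}$, or zero if that event is null. The function $\varphi$ is
nondecreasing, nonnegative and bounded.

By \eqref{eq:order} and Fubini's theorem, $\varphi(M')\le L'$ almost surely, and
hence $\varphi(M)\le L$. For the reverse inequality, take a rational $q>0$. The
set $\{c:\varphi(c)<q\}$ is a countable union of intervals $(-\infty,c]$ with
$\varphi(c)<q$. When $M$ lies in any one of these, $L<q$ almost surely. So
$P(\varphi(M)<q\le L)=0$ for all such $q$. It follows that $L=\varphi(M)$.

\medskip\noindent\emph{Step 5: The covariance.}
Given $\I(h)$, the element $\xi$ is independent of $X$, and $X$ has its law given
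$(U,X_S)$. Thus, on $A$,
\begin{align*}
E[(X_s-X_{s+1})N_\gamma(D)\mid\I(h)]
&=E[(X_s-X_{s+1})\varphi(M)\mid\I(h)]\\
&=\int_0^\infty E[(X_s-X_{s+1})\one\{\varphi(M)>y\}\mid\I(h)]\,dy.
\end{align*}
If $\{\varphi(M)>y\}$ has conditional probability zero or one, the integrand is
zero by Assumption \ref{as:trend}. Otherwise $\{\varphi>y\}$ is an upper
half-line, and the integrand is positive by Assumption \ref{as:rev}. So the
integral is nonnegative, and it is zero only if $L$ is conditionally degenerate.

If the contribution of $A$ is zero, we therefore have $L=L'$ almost surely on $A$.
By \eqref{eq:mono}, $D=D'$ almost surely on $A$. These two paths are i.i.d.\ given
$(U,\xi,X_S)$, so $D$ is a function of $(U,\xi,X_S)$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Observation \ref{obs:cov} shows that (a) implies (b). Since $E[X_{s+1}-X_s]=0$,
\[
\Cov\big(Y_{s+1}(0)-Y_s(0),N_\gamma(D)\big)=-E[(X_s-X_{s+1})N_\gamma(D)].
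\]
By Lemma \ref{lem:step}, under $(C_{s+1})$ this covariance is nonpositive, and if
it is zero then $(C_s)$ holds. Start from $(C_T)$ and go backward. If all the
covariances vanish, we reach $(C_0)$, which is (c). Otherwise the first nonzero
covariance we meet is negative.

Now assume (c). On $\Omega_c$ we have $X_t=X_{t-1}$. Outside $\Omega_c$, the path
is a function of $(U,\xi)$, and $E[X_t-X_{t-1}\mid U,\xi]=0$. Hence
$E[(X_t-X_{t-1})\one\{D=d\}]=0$ for all $t$ and $d$, which is (PT).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prim}]
Assumption \ref{as:trend} is immediate in each case. Fix $s$ and $S$, condition on
$(U,X_S)$ throughout, and write $M=M_{S,s}$. Then $E[X_s-M]=0$, and the
expectation in Assumption \ref{as:rev} equals $\Cov(X_s-M,\one\{M\in J\})$.

In cases (a) and (b), let $p$ be the probability of the high outcome in period
$s$. Let $r$ be the forecast after the high outcome minus the forecast after the
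low one. If $p\in\{0,1\}$ or $r=0$, then $M$ is degenerate and there is nothing to
prove. We have $r\ge0$, by assumption in (a) and because $p(1-p)r=\Var(\theta)$ in
(b). When $r>0$, the only nontrivial event $\{M\in J\}$ is the high outcome, and
the covariance is $p(1-p)(1-r)$. In (a), this is positive unless $r=1$. In that
case $Y_1(0)=Y_0(0)$, so $\delta_1=\delta_0$ and the type is in $\Omega_c$. In (b),
the covariance equals the posterior mean of $\theta(1-\theta)$. This is positive
unless the prior is concentrated on $\{0,1\}$, and then the type is in $\Omega_c$.

In cases (c) and (d), we show that $M$ is nondecreasing in $X_s$ and that
\begin{equation}\label{eq:xrev}
E[(X_s-X_{s+1})\one\{X_s\in J\}\mid U,X_S]>0
\end{equation}
for every upper half-line $J$ with $0<P(X_s\in J\mid U,X_S)<1$. Together these
imply Assumption \ref{as:rev}.

In (c), monotone likelihood ratios make the posterior of $\theta$ stochastically
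increasing in each observation, for any prior \citep{milgrom}. They also make the
law of an outcome stochastically increasing in $\theta$. So the predictive law is
stochastically increasing in each observation, and $M$ is nondecreasing. By
exchangeability, $X_s-X_{s+1}$ integrates to zero over the event that both
variables lie in $J$. The left side of \eqref{eq:xrev} is therefore
$E[(X_s-X_{s+1})\one\{X_s\in J,X_{s+1}\notin J\}]$. We have $X_s>X_{s+1}$ on this
event. The event has positive probability, since the common support gives
$0<P(X_s\in J\mid\theta)<1$ for every $\theta$.

In (d), $M$ is affine in $X_s$ with slope $r=w/(w+\Var(e_s))\in[0,1)$, where $w$
is the conditional variance of $P_s$. The left side of \eqref{eq:xrev} is
$(1-r)\Cov(X_s,\one\{X_s\in J\})>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nest}]
Example 4 of MTT assumes $D_0=0$, known costs, case (a) of Proposition
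\ref{prop:prim}, and $E[Y_1(1)\mid U,Y_0(0)]=E[Y_1(1)\mid U]$. Replacing treated
outcomes by their means given $U$ changes neither choices nor untreated outcomes,
and makes Assumption \ref{as:ind} hold. Assumption \ref{as:disc} holds because
$T=1$. So (PT) is equivalent to $Y_1(0)-Y_0(0)=\delta_1-\delta_0$ almost surely on
$\Omega_{vl}$. If $P(\Omega_{vl})>0$, then $Y_0(0)$ takes both values on
$\Omega_{vl}$, which forces $\delta_1=\delta_0$. These are the two alternatives in
MTT. Part 2 follows from Proposition \ref{prop:prim}(b). In part 3, treatment is
irreversible, so Assumption \ref{as:disc} holds.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:simple}]
After period 0 the forecast is $M=(1+Y_0(0))/3$. Write $\sigma=\sigma_T(\beta)$
and discount to period 1. Staying untreated yields $M-k+\sigma(1-q)$. An agent
treated in period 1 returns to the control arm exactly when $\xi=0$, since
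$0<M<1$. Treatment therefore yields $(1-q)+\sigma(qM+1-q)$. The first payoff minus
the second is $(M-1/2)(1-q\sigma)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discount}]
Theorem \ref{thm:main} shows that (b) implies (a). Suppose (b) fails. Then $T\ge3$,
and $B$ contains $\beta_L<\beta_H$ with $\sigma_T(\beta_H)>1$. Choose $q\in(0,1)$
with $q\sigma_T(\beta_L)<1<q\sigma_T(\beta_H)$. In Example \ref{ex:simple}, let
$\beta$ equal $\beta_L$ or $\beta_H$ according to a fair coin that is independent
of $(\xi,X)$, and set $k$ accordingly. Assumptions \ref{as:ind}--\ref{as:rev} hold,
the last two by Proposition \ref{prop:prim}(b). Both types are in
$\Omega_{vl}\setminus\Omega_c$.

One type sets $D_1=1-Y_0(0)$ and the other sets $D_1=Y_0(0)$. So $D_1$ is a fair
coin independent of $(\xi,X)$. The whole path is the same function of $(D_1,\xi)$
for both types. Hence $D$ is independent of $X$, and (PT) holds.
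\end{proof}

\begin{proof}[Proof of the claims in Section \ref{sec:limits}]
In Examples \ref{ex:cross} and \ref{ex:short}, half of the agents set
$D_1=1-Y_0(0)$ and half set $D_1=Y_0(0)$. Both halves have the same law of $X$, so
$D_1$ is independent of $X$.

In Example \ref{ex:trend}, type $j$ sets $D_2=1-X_j$. Each of $X_0,X_1,X_2$ then
has mean $3/4$ given $D_2=0$ and mean $1/4$ given $D_2=1$. Given $(U,X_S)$, the
forecast $M_{S,s}$ is nondegenerate only for $j=s=1$. There the expectation in
Assumption \ref{as:rev} is $1/8$.

In Example \ref{ex:rev}, the two states have means $5/4$ and $3/4$. After
$X_0=0,1,2$, the first state has posterior probability $0,\frac12,\frac14$. The
forecasts are thus $\frac34,1,\frac78$, and $D_1=0$ exactly when $X_0=1$. So
$E[X_1-X_0\mid D_1=0]=0$, and (PT) follows from $E[X_1-X_0]=0$.

Finally, let $T=1$ and $M=M_{\emptyset,0}$. Take a type outside $\Omega_c$ that
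satisfies Assumption \ref{as:trend} and has $0<P(M>c)<1$ and
$b=E[(X_0-X_1)\one\{M>c\}]\le0$. With $D_0=0$ and $Y_1(1)=c$, this type has
$E[(X_0-X_1)(1-D_1)]=b$. For an ordinary learner the same expectation is $1/6$.
Mixing the two in the ratio $1:-6b$ gives (PT).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stag}]
The law of $\tilde X_t$ given $(U,\tilde X_0,\dots,\tilde X_{t-1})$ is
stochastically increasing in each past value. For form (c) this was shown in the
proof of Proposition \ref{prop:prim}. For form (d) the law is normal, its variance
does not depend on the past values, and its mean is a convex combination of them
and the prior mean.

Let $g_t$ be the history of $t$ zeros, after which the agent knows
$\tilde X_0,\dots,\tilde X_{t-1}$. Let $G_t=Q(g_t,0)-Q(g_t,1)$ be the gain from
waiting, and let $G_{\bar T+1}=0$. Adopting in period $t$ or in period $t+1$ gives
the same outcomes after period $t$. Hence
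\[
G_t=\beta^t(1-\lambda(U))E[X_t\mid\I(g_t)]+c_t+E[\psi_{t+1}(G_{t+1})\mid\I(g_t)],
\]
where $c_t$ is a function of $R(g_t)$. Here $\psi_{t+1}(x)$ is $\max\{x,0\}$, $x$
or $0$, according to which actions are feasible in period $t+1$. The variable
$X_t$ is a nonnegative combination of $\tilde X_0,\dots,\tilde X_t$, and $\xi$ is
independent of $\tilde X$ given $U$. By backward induction, $G_t$ is
nondecreasing in $\tilde X_0,\dots,\tilde X_{t-1}$.

Let $n$ be the number of untreated periods among $0,\dots,T$. It determines $D^T$.
It is a function of $(U,\xi,\tilde X_0,\dots,\tilde X_{T-1})$, and by the previous
paragraph it is nondecreasing in each $\tilde X_j$.

(PT) says that $E[X_t\mid D^T]$ is the same for all $t\le T$. This is equivalent
to the same statement for $\tilde X_t$, which holds if $D^T$ is a function of
$(U,\xi)$.

Conversely, assume (PT), and suppose that $n$ is almost surely a function of
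$(U,\xi,\tilde X_0,\dots,\tilde X_s)$ for some $s<T$. Then $n$ equals its
conditional expectation given these variables. Integrating out the later
coordinates one at a time shows that this expectation is nondecreasing in
$\tilde X_s$. Condition on $(U,\xi,\tilde X_0,\dots,\tilde X_{s-1})$ and apply
\eqref{eq:xrev}, for $\tilde X$, to each event $\{n>j\}$. The conditional mean of
$(\tilde X_s-\tilde X_{s+1})n$ is nonnegative, and it is zero only if $n$ is
conditionally degenerate. Under (PT) the unconditional mean is zero. So $n$ is a
function of $(U,\xi,\tilde X_0,\dots,\tilde X_{s-1})$. Induction from $s=T-1$ down
to $s=0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
Apply Lemma \ref{lem:step} with $s=T-1$ to a history $k$ that ends in zero. On
$\{D^{T-1}=k\}$, the variable $N_\gamma(D)$ is a constant plus $\gamma^T(1-D_T)$.
Also, $E[(X_{T-1}-X_T)\one\{D^{T-1}=k\}]=0$ by Assumptions \ref{as:ind} and
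\ref{as:trend}. Summing over $k$ gives
\[
E[X_T-X_{T-1}\mid D_{T-1}=D_T=0]\le0\le E[X_T-X_{T-1}\mid D_{T-1}<D_T].
\]
The DiD estimand minus the treatment effect equals the right side minus the left
side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
Condition \eqref{eq:conj} implies Assumption \ref{as:trend}. Let
\[
H=-\sum_{t=1}^Tt\,(X_t-X_{t-1})=\sum_{s=0}^{T-1}(X_s-X_T).
\]
Since $E[H]=0$, the left side of the claimed inequality is $E[HN_\beta(D)]$. Fix a
path $d$, let $S=\{s<T:d_s=0\}$, and let $m_S$ be the forecast in
\eqref{eq:conj}. The event $\{D=d\}$ is determined by $(U,\xi,X_S)$, and
\[
E[H\mid U,\xi,X_S]=\sum_{s\in S}X_s-|S|\,m_S=\kappa(m_S-m)
=\kappa\,E[X_T-m\mid U,\xi,X_S].
\]
Multiply by $N_\beta(d)\one\{D=d\}$, take expectations given $U$, and sum over
$d$. This gives
\begin{equation}\label{eq:identity}
E[HN_\beta(D)\mid U]=\kappa\,E[(X_T-m)N_\beta(D)\mid U].
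\end{equation}

The choice $D_t$ is a function of $(U,\xi,X_0,\dots,X_{t-1})$. Given these
variables, $X_t$ and $X_T$ have the same mean. The optimal value is therefore
$E[X_TN_\beta(D)+Z(D)\mid U]$. The randomized plan $D^\circ=\Phi(U,\xi,X^\circ)$
is feasible and ignores untreated outcomes. It is independent of $X$ given $U$,
and $(U,\xi,D^\circ)$ has the same law as $(U,\xi,D)$. Its value is thus
$E[mN_\beta(D)+Z(D)\mid U]$. Hence $v(U)\le E[(X_T-m)N_\beta(D)\mid U]$, and
\eqref{eq:identity} gives the inequality.

For equality, make treatment available only in period $T$, with
$Y_T(1)=\delta_T+m$ and no costs. With $S=\{0,\dots,T-1\}$, both $v(U)$ and
$E[(X_T-m)N_\beta(D)\mid U]$ equal $\beta^TE[\max\{m_S-m,0\}\mid U]$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Ashenfelter and Card(1985)]{ac}
Ashenfelter, O., and D. Card (1985): ``Using the Longitudinal Structure of
Earnings to Estimate the Effect of Training Programs,'' \emph{Review of Economics
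and Statistics}, 67, 648--660.

\bibitem[Berti, Pratelli and Rigo(2004)]{bpr}
Berti, P., L. Pratelli, and P. Rigo (2004): ``Limit Theorems for a Class of
Identically Distributed Random Variables,'' \emph{Annals of Probability}, 32,
2029--2052.

\bibitem[Chab\'e-Ferret(2015)]{cf}
Chab\'e-Ferret, S. (2015): ``Analysis of the Bias of Matching and
Difference-in-Difference under Alternative Earnings and Selection Processes,''
\emph{Journal of Econometrics}, 185, 110--123.

\bibitem[Diaconis and Ylvisaker(1979)]{dy}
Diaconis, P., and D. Ylvisaker (1979): ``Conjugate Priors for Exponential
Families,'' \emph{Annals of Statistics}, 7, 269--281.

\bibitem[Ghanem, Sant'Anna and W\"uthrich(2022)]{gsw}
Ghanem, D., P. H. C. Sant'Anna, and K. W\"uthrich (2022): ``Selection and Parallel
Trends,'' arXiv:2203.09001, revised version.

\bibitem[Marx, Tamer and Tang(2024a)]{mtt}
Marx, P., E. Tamer, and X. Tang (2024a): ``Parallel Trends and Dynamic Choices,''
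\emph{Journal of Political Economy Microeconomics}, 2, 129--171.
arXiv:2207.06564.

\bibitem[Marx, Tamer and Tang(2024b)]{mtt2}
Marx, P., E. Tamer, and X. Tang (2024b): ``Heterogeneous Treatment Effects via
Dynamic Panel Data Methods,'' arXiv:2410.19060, revised version.

\bibitem[Milgrom(1981)]{milgrom}
Milgrom, P. R. (1981): ``Good News and Bad News: Representation Theorems and
Applications,'' \emph{Bell Journal of Economics}, 12, 380--391.

\bibitem[Nie, Tian, Taylor and Zou(2018)]{nie}
Nie, X., X. Tian, J. Taylor, and J. Zou (2018): ``Why Adaptively Collected Data
Have Negative Bias and How to Correct for It,'' \emph{Proceedings of AISTATS}.
arXiv:1708.01977.

\bibitem[Rochet(1987)]{rochet}
Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability
in a Quasi-Linear Context,'' \emph{Journal of Mathematical Economics}, 16,
191--200.

\bibitem[Shin, Ramdas and Rinaldo(2019)]{srr}
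Shin, J., A. Ramdas, and A. Rinaldo (2019): ``Are Sample Means in Multi-Armed
Bandits Positively or Negatively Biased?'' \emph{Advances in Neural Information
Processing Systems}, 32. arXiv:1905.11397.

\bibitem[Zhang(2026)]{zhang}
Zhang, W. (2026): ``Causal Inference under Dynamic Selection and Latent
Heterogeneity,'' arXiv:2609.17170.

\end{thebibliography}

\end{document}
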